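\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Cluster cycles and matings]{Cluster cycles and matings: the sharp range of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharland showed that a bicritical rational map with a cluster cycle is a mating of polynomials if the cluster is fixed, or if the cluster has period two and the map is quadratic. We determine how far this extends. In every degree, all maps with a cluster cycle of period at most three are matings. In every degree and for every period at least four, there are infinitely many maps with a cluster cycle of that period which are not matings.
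\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The mating operation of Douady and Hubbard builds a rational map out of two polynomials. Not every rational map with two disjoint superattracting cycles arises in this way: Wittner \cite{Wittner} found a quadratic counterexample. Its Julia set is a Sierpi\'nski carpet \cite{Milnor}, so no two of its Fatou components touch. Maps with cluster cycles are at the other extreme, since periodic components from both cycles meet at common points.

Sharland classified the simplest of these maps in \cite{S1}. In \cite{S2} he proved that they are matings when the cluster is fixed, and when the cluster has period two and the degree is two. Epstein and Sharland \cite{ES} showed that in any degree, bicritical maps whose two critical cycles have period two are matings. The last section of \cite{S2} asks what happens for higher periods and degrees. In this paper we find all the degrees and periods for which every map with a cluster cycle is a mating.

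\subsection{Definitions}

Throughout, $F$ has degree $d\ge2$ and exactly two critical points $c,c'$. They are periodic, with disjoint orbits of the same period $N$. For $i\in\Z/N$ put $a_i=F^i(c)$ and $b_i=F^i(c')$. The critical values are $v=a_1$ and $v'=b_1$, and $P$ is the postcritical set.

\begin{defn}
A \emph{cluster point} of the rational map $F$ is a common landing point of internal rays of angle $0$ from both cycles of Fatou components, for some choice of B\"ottcher coordinates. Its orbit is a \emph{cluster cycle}. The \emph{star} of a cluster point is its union with the rays of angle $0$ landing there. We call these rays \emph{arms}, their endpoints in $P$ \emph{tips}, and the cluster point the \emph{centre}.
\end{defn}

Let the cluster cycle have period $n$, and write $N=nq$. The stars $X_k$, $k\in\Z/n$, are disjoint, and $F$ maps $X_k$ homeomorphically onto $X_{k+1}$. Each star has $q$ $a$-arms alternating with $q$ $b$-arms. The map $F^n$ rotates them with some \emph{rotation number} $p/q$. We number the stars so that $c\in X_0=X_n$.

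Cutting the sphere along the stars gives a surface $\Sigma$, with a boundary circle $\partial_k$ running round each $X_k$. The $b$-tips divide $\partial_k$ into $q$ \emph{gaps}, each containing one $a$-tip. The set $F^{-1}(X_{k+1})$ consists of $d$ \emph{copies} of $X_{k+1}$, of which $X_k$ is the \emph{periodic} one. The copies meet only at critical points.

\subsection{Matings and Thurston equivalence}

We refer to \cite{S2,Meyer} for the definitions of mating and Thurston equivalence. An \emph{equator} is a Jordan curve $\gamma$ disjoint from $P$ such that $F^{-1}(\gamma)$ is connected and is isotopic to $\gamma$ rel $P$, preserving orientation. The following criterion goes back to Thurston, Wittner and Rees \cite{Wittner,Rees}.

\begin{thm}[{\cite[Theorem 4.2]{Meyer}}]\label{t:equator}
A hyperbolic postcritically finite rational map is a mating if and only if it has an equator.
\end{thm}

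A \emph{Levy cycle} is a cyclically ordered family of disjoint, pairwise non-homotopic, non-peripheral simple closed curves, each having a degree one lift homotopic rel $P$ to the preceding curve. We use Thurston's theorem \cite{DH} in the form given to it by Rees, Shishikura and Tan Lei; see \cite{Tan} and \cite[\S1.3]{S2}.

\begin{thm}\label{t:levy}
A postcritically finite bicritical branched covering with hyperbolic orbifold is equivalent to a rational map if and only if it has no Levy cycle.
\end{thm}

We also use the standard facts that a curve is in minimal position with the edges of a graph exactly when it forms no bigons with them, and that minimal position is unique up to an isotopy preserving the graph \cite{FM}. The vertices of our graphs are marked points.

\subsection{Main results}

\begin{mthm}\label{m:yes}
A bicritical rational map of any degree with a cluster cycle of period at most three is a mating.
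\end{mthm}

\begin{mthm}\label{m:no}
Let $d\ge2$ and $n\ge4$. There is a constant $C=C(d,n)$ with the following property. Let $2\le m\le n-2$, and let $p,q$ be coprime with $p$ odd, $p\ge C$ and $q\ge Cp$. Then there is a bicritical rational map of degree $d$ such that
\begin{itemize}
\item it has a cluster cycle of period $n$ and rotation number $p/q$, with $c\in X_0$ and $c'\in X_m$;
\item it is not a mating.
\end{itemize}
\end{mthm}

Thus, for each degree $d\geq 2$, \emph{all maps with a cluster cycle of period $n$ are matings if and only if $n\le3$.}

The proofs in \cite{S2} study ray classes. For higher periods both polynomials may have many periodic biaccessible points, so that long ray connections as in \cite{Jung} must be considered. We work with equators instead. Theorem~\ref{m:yes} is proved by lifting trees, in the spirit of \cite{BLMW}, and solving an equation for their twisting; twisting also appears in the period two classification of \cite{S1}. The maps of Theorem~\ref{m:no} are obtained by blowing up an arc, a construction of Pilgrim and Tan \cite{PT}, who also introduced the counting of intersections with periodic arcs that we use repeatedly. Lemma~\ref{l:chords}(b) develops the non-crossing argument used for the secondary map in \cite{S2}.

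\section{Cluster cycles of period two and three}

In this section $n\in\{2,3\}$. We start with the position of the critical points. For $n=2$ the next lemma is in \cite{S1}, where its proof is credited to Rees.

\begin{lem}\label{l:different}
The critical points lie in different stars.
\end{lem}

\begin{proof}
Suppose $v,v'\in X_1$, and let $\gamma_k$ be a curve surrounding $X_k$. For $k\ne1$, the curve $\gamma_k$ has a degree one lift homotopic to $\gamma_{k-1}$. The disc outside $\gamma_1$ contains no critical value, so it lifts homeomorphically. The lift containing $X_1$ does not contain $X_0$. As $n\le3$, its boundary is homotopic to one of the $\gamma_k$. So the $\gamma_k$ contain a Levy cycle, which is impossible.
\end{proof}

After interchanging $c$ and $c'$ if necessary, we may assume that $c'\in X_1$. Then $v\in X_1$ and $v'\in X_2$.

\subsection{Lifting trees}

Let $Y_k$ be the union of the $a$-arms of $X_k$. Let $T$ be a tree consisting of the $Y_k$ and some arcs in $\Sigma$, and let $\gamma(T)$ be the boundary of a thin neighbourhood of $T$. Since $T$ contains $v$ but not $v'$, the set $F^{-1}(T)$ is a tree. It contains every $a_i$ and no $b_i$. If $T'$ is a subtree containing every $a_i$, then $F^{-1}(\gamma(T))$ is isotopic to $\gamma(T')$. So $\gamma(T)$ is an equator whenever it is isotopic to $\gamma(T')$.

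For $1\le k\le n$ let $G_k$ be the gap containing $a_{k-n}$. Thus $G_n=G_0$ contains $c$, and $F(G_k)=G_{k+1}$ for $1\le k<n$. Choose a point $y_1\in G_1$ in the interior of the $a$-arm, and put $y_2=F(y_1)$. An edge which is the only one attached to its star may be slid along the $a$-arm of its gap without changing $\gamma(T)$.

Fill in $\partial_0$ if $n=3$, so that $\Sigma$ becomes an annulus. Its universal cover is a strip $\R\times[0,1]$. We take the bottom to cover $\partial_1$ and the top to cover $\partial_2$, with $y_1$ and $y_2$ lifting to the integer points. The preimage of the annulus under $F$ is the strip modulo $d\Z$. When we retract the non-periodic copies of $X_1$ and $X_2$ to $c$ and $c'$, its bottom becomes $\partial_0$ and its top becomes $\partial_1$.

There are integers $A,B$ such that the integer points on periodic copies are $(x,0)$ with $x\equiv A$ and $(x,1)$ with $x\equiv B\pmod d$. The latter points represent $y_1$. An integer point $(x,0)$ with $x\not\equiv A$ is joined to $c$ along the $a$-arms of a non-periodic copy. After the retraction it becomes the lift of $c$ with index $\lfloor (x-A)/d\rfloor$.

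We count Dehn twists with a fixed handedness. Moving the bottom end of an arc one step to the right adds $1$ to its twisting, and doing the same at the top subtracts $1$.

\begin{prop}\label{p:two}
If $n=2$, then $F$ has an equator.
\end{prop}

\begin{proof}
Join $Y_1$ to $Y_0$ by the arc from $(i,0)$ to $(0,1)$, which has twisting $i$. Its lift from $(B,1)$ ends at $(i+B,0)$. If $i+B\not\equiv A$, we continue this lift to $c$. This gives a tree $T'$ of the same kind, with twisting $\lfloor(i+B-A)/d\rfloor$ plus a constant. Absorb the constant by changing $A$ by a multiple of $d$. We then need $i+B-A=di+s$ with $1\le s\le d-1$, that is,
\[
(d-1)i+s=B-A.
\]
This has a solution.
\end{proof}

\begin{prop}\label{p:three}
If $n=3$, then $F$ has an equator.
\end{prop}

\begin{proof}
The lifts of $\partial_0$ are holes in the strip, indexed by $\Z$. We number them so that the holes in $d\Z$ represent the periodic copy $X_2$.

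Consider trees $T$ made of the $Y_k$ and two edges. The edge $e$ joins $y_1$ to the $a$-arm in $G_0$. The edge $e'$ joins $y_2$ either to $Y_0$ (type $0$) or to an interior point of $e$ (types $\pm$, according to the side). In types $\pm$, we extend $e'$ along $e$ to $\partial_0$ when measuring its twisting.

Lift both edges to end at hole $0$, and let them start at $(i,0)$ and $(j,1)$. The twisting numbers of $T$ at $\partial_1,\partial_2,\partial_0$ are $i$, $-j$ and $r$, where $r$ is the twisting of $e$ at $\partial_0$. We name the types so that the path in $T$ from $y_1$ to $y_2$ passes to the right of hole $0$ in type $+$, and to the left in type $-$.

Suppose that $j+\sigma\equiv B$ and $i+\sigma\not\equiv A \pmod d$, where
\[
\sigma=0 \text{ in type } +,\qquad 1\le\sigma\le d-1\text{ in type }0,\qquad \sigma=d\text{ in type }-.
\]
Then $F^{-1}(T)$ contains a path from $(j+\sigma,1)$ to $(i+\sigma,0)$ which passes between the periodic holes $0$ and $d$. Continued to $c$, this path is the first edge of a subtree $T'$. The second edge is the lift of $e$ starting on $X_2$. In type $0$ this lift runs to the bottom, and so reaches $Y_0$. In types $\pm$ it meets the first edge at a lift of the branch point, and the cyclic order of $X_0,X_1,X_2$ about the branch point is preserved. Hence $T'$ has the same type as $T$. Its twisting numbers at $\partial_1,\partial_2,\partial_0$ are
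\[
-\frac{j+\sigma-B}{d},\qquad r,\qquad \Big\lfloor\frac{i+\sigma-A}{d}\Big\rfloor,
\]
up to additive constants which are independent of $T$.

We equate these to $i,-j,r$, eliminate $r$, and absorb the constants into $A$ and $B$. The result is
\[
j+\sigma-B=-di,\qquad i+\sigma-A=-dj+s,\qquad 1\le s\le d-1.
\]
Eliminating $j$ gives
\[
(d^2-1)\,i+(d-1)\,\sigma+s=dB-A.
\]
For $0\le\sigma\le d$ and $1\le s\le d-1$, the number $(d-1)\sigma+s$ takes each value from $1$ to $d^2-1$. So there is a solution. It gives a tree $T$ such that $T'$ has the same type and twisting numbers as $T$.

Finally, the isotopy class of $\gamma(T')$ depends only on the type and twisting numbers of $T$. (In type $0$, the place where $e'$ meets $Y_0$ affects the two edges of $T'$ only on a non-periodic copy of $Y_0$.) Repeating the construction with $T'$ in place of $T$ therefore returns $\gamma(T')$, which is an equator.
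\end{proof}

\subsection{Proof of Theorem~\ref{m:yes}}

If $n=N=1$, then $F$ is conjugate to $z^d$, which is a mating. The other maps with $n=1$ are covered by \cite[Theorem 1]{S2}. For $n=2,3$, apply Theorem~\ref{t:equator} to the equators of Propositions~\ref{p:two} and~\ref{p:three}. \qed

\section{Cluster cycles of higher period}\label{s:model}

From now on $d,n,m,p,q$ are as in Theorem~\ref{m:no}, $N=nq$, and $C$ is sufficiently large in terms of $d$ and $n$.

\subsection{The construction}

Take small round discs $\Delta_k$ of equal radius, centred at $x_k=e^{-2\pi ik/n}$. We call them \emph{wheels}. Points on the rim of a wheel have a \emph{position} in $\R/2q\Z$, which increases clockwise and is $0$ at the point farthest from the origin. Let $X_k$ be the union of the radii to the $2q$ integer positions.

Let $\varphi$ be the rotation $z\mapsto e^{-2\pi i/n}z$, followed by a homeomorphism supported near $\Delta_1$ which turns $\Delta_1$ anticlockwise through the small angle $2\pi p/q$. Thus $\varphi\colon\Delta_k\to\Delta_{k+1}$ preserves positions for $1\le k<n$, while $\varphi\colon\Delta_n\to\Delta_1$ subtracts $2p$.

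Let $v$ be the point at position $0$ on $\Delta_1$, and $v'$ the point at position $p$ on $\Delta_{m+1}$. Put $a_i=\varphi^{i-1}(v)$ and $b_i=\varphi^{i-1}(v')$. The $a_i$ fill the even positions and the $b_i$ fill the odd ones. We have
\begin{equation}\label{e:positions}
a_1,\dots,a_n \text{ at position } 0,\qquad b_{1-m},\dots,b_{n-m}\text{ at position }p,
\end{equation}
and adding $n$ to an index subtracts $2p$ from the position.

Let $\lambda$ be an arc which leaves $v$ radially outwards, passes outside all the wheels, and descends radially to $v'$. We blow up the arc $\varphi^{-1}(\lambda)$. That is, we open it into a lens, divide the lens into $d-1$ thinner lenses, and map each of these homeomorphically onto the complement of $\lambda$. Outside the lens we use $\varphi$. The result is a branched covering $F$ of degree $d$, with critical points $c=a_0\in\Delta_n$ and $c'=b_0\in\Delta_m$. It agrees with $\varphi$ on the wheels. The preimage of a point under $\varphi$ will be called its \emph{principal} preimage. On the wheels this is the periodic preimage.

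\begin{lem}\label{l:flip}
Interchanging the two critical orbits turns $F$ into the map constructed with $n-m$ in place of $m$.
\end{lem}

\begin{proof}
Turn the wheels slightly, so as to add $p$ to positions on $\Delta_1,\dots,\Delta_m$ and subtract $p$ on the others. Renumber them so that $\Delta_{m+1}$ comes first. Now $b_1,\dots,b_n$ are at position $0$ and $a_{m+1-n},\dots,a_m$ are at position $p$, as required by \eqref{e:positions}. The shift by $-2p$ again occurs between the last wheel and the first.
\end{proof}

Let $t_k$ be the one of $b_1,\dots,b_n$ lying on $\Delta_k$. Its position is $-p$ for $1\le k\le m$ and $p$ for $m<k\le n$, and $t_{m+1}=v'$. Join $t_k$ to the origin by following the outside of the rim anticlockwise to its innermost point and then going straight. Let $\cC$ be the boundary of a thin neighbourhood of these $n$ arcs, arranged to pass through each $t_k$. This Jordan curve consists of \emph{sides} $C_k$ from $t_k$ to $t_{k+1}$.

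Let $D$ be the disc outside $\cC$, cut along the stars. Its boundary reads
\[
\partial_1,\ C_1,\ \partial_2,\ C_2,\ \dots,\ \partial_n,\ C_n,
\]
where $\partial_k$ runs clockwise from $t_k$ back to $t_k$. The arc $\lambda$ lies in $D$ and divides this boundary into two parts. The part $\partial^+$ consists of the portion of $\partial_1$ after $v$, together with $C_1,\partial_2,\dots,\partial_m,C_m$. The part $\partial^-$ consists of $\partial_{m+1},C_{m+1},\dots,\partial_n,C_n$ and the portion of $\partial_1$ before $v$. Two facts follow from the construction.

\begin{itemize}
\item[(D1)] The principal preimage of $C_{k+1}$ is $C_k$ up to isotopy, with one exception. The two sides ending at $v'$ lift to arcs ending at $b_0$. To recover $C_{m-1}$ and $C_m$, we must drag this endpoint along the rim of $\Delta_m$ from position $p$ to position $-p$.
\item[(D2)] The disc $D$ has $d$ homeomorphic lifts. The principal preimage of $\partial^+$ lies on one lift $U$, and that of $\partial^-$ on a different lift $V$. So an arc across $D$ has a lift with both ends principal if and only if its ends are both in $\partial^+$ or both in $\partial^-$.
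\end{itemize}

Since $\{1,\dots,m\}\subset\Z/n$ is not invariant under any non-trivial translation, we also have the following.
\begin{itemize}
\item[(D3)] If $k\neq l$, then for some $r$ one of $C_{k-r},C_{l-r}$ lies in $\partial^+$ and the other in $\partial^-$.
\end{itemize}

\subsection{Chords}

In this subsection the $K_k$ are either the wheels or the stars. A \emph{chord} is a simple arc in the complement of the $K_k$, with its ends on their boundary circles but not at tips. It is \emph{local} if it cuts off a disc from this complement, and \emph{long} otherwise. The disc cut off by a local chord borders an interval of one boundary circle, and the chord \emph{encloses} the tips in that interval. A chord \emph{persists} if it has a lift with both ends principal. This lift is again a chord.

\begin{lem}\label{l:chords}
\textup{(a)} A local chord persists if and only if it encloses neither $v$ nor $v'$. Its lift is then local, and encloses the principal preimages of the tips enclosed by the chord.

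\textup{(b)} If $\chi_0,\dots,\chi_{n^2}$ are disjoint chords with $F(\chi_{j+1})=\chi_j$, then $\chi_{n^2}$ is local.
\end{lem}

\begin{proof}
(a) If no critical value is enclosed, the disc lifts homeomorphically. If one is enclosed, a lift passes round the critical point from one copy to the next.

(b) Otherwise all the $\chi_j$ are long, by (a). The ends of $\chi_{(j+1)n}$ are obtained from those of $\chi_{jn}$ by adding $2p$ to the positions. Suppose that the ends lie on different $K_k$. Then $\chi_0,\chi_n,\chi_{2n}$ have the same clockwise order on both of them. But three disjoint arcs joining two disjoint discs have opposite orders at their two ends.

So both ends lie on the same $K_k$. Since $\chi_0$ and $\chi_n$ do not cross, the ends of $\chi_0$ bound an interval of length at most $2p$. The $n$ chords $\chi_0,\chi_n,\dots,\chi_{(n-1)n}$, with the corresponding short intervals, then bound disjoint regions. Each region contains some other $K_l$, and there are only $n-1$ of those.
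\end{proof}

\subsection{Realisation}

\begin{prop}\label{p:rational}
The map $F$ is equivalent to a rational map with a cluster cycle of period $n$ and rotation number $p/q$, in which $c\in X_0$ and $c'\in X_m$.
\end{prop}

\begin{proof}
The orbifold of $F$ is hyperbolic. Suppose that $\Gamma$ is a Levy cycle, in minimal position with the rims. The union $\Gamma'$ of its distinguished degree one lifts is isotopic to $\Gamma$, and meets the rims in at most as many points. So equality holds, and after an isotopy of $F$ preserving the rims we may assume that $\Gamma'=\Gamma$. Then $F$ permutes the chords of $\Gamma$ outside the wheels. By Lemma~\ref{l:chords}(b) they are all local. Each encloses a tip, by minimality, so one of them encloses $v$ or $v'$. This contradicts Lemma~\ref{l:chords}(a). Hence $\Gamma$ misses the wheels.

The dragging in (D1) can now be done without meeting $\Gamma$. The same count then shows that, in minimal position with $\cC$, the principal preimage of every crossing of $\Gamma$ with $\cC$ lies on $\Gamma'$. So an arc of $\Gamma$ in $D$ from $C_k$ to $C_l$, where $k\ne l$, lifts to one from $C_{k-1}$ to $C_{l-1}$, and so on indefinitely. This contradicts (D2) and (D3). Thus $\Gamma$ also misses $\cC$, and its curves are trivial. By Theorem~\ref{t:levy}, $F$ is equivalent to a rational map $R$.

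Transfer the stars to the plane of $R$, with each arm ending in a segment of an internal ray. Their lifts through the tips are isotopic to them rel $P$, by an isotopy which we may take to rotate the final segments in B\"ottcher coordinates. Lift the stars and this isotopy repeatedly. Outside a small forward invariant neighbourhood of $P$, inverse branches of $R$ contract the hyperbolic metric of the complement of $P$ uniformly. So the non-radial part of the lifted star with index $k$ shrinks to a point $z_k$, and $R(z_k)=z_{k+1}$.

The changes in the angles of the radial segments are divided by $d$ every $N$ steps. These angles therefore converge to those of internal rays fixed by $R^N$. As the boundaries of the Fatou components are locally connected, these rays land at $z_k$. They are rotated by $R^n$ with rotation number $p/q$.

If $z_k=z_l$ with $k\ne l$, then $R^n$ would permute the $a$-rays of each of the two stars transitively while preserving their cyclic order. The two families would then alternate about $z_k$. This is impossible for limits of disjoint stars, so the period is exactly $n$.
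\end{proof}

\section{The absence of an equator}

We suppose that the map $F$ of Section~\ref{s:model} has an equator $\gamma$, and work towards a contradiction.

\subsection{Normal form}

Each side of $\gamma$ is a disc covered with degree $d$ by the corresponding side of $F^{-1}(\gamma)$. So $\gamma$ separates the $a_i$ from the $b_i$.

Put $\gamma$ in minimal position with the rims. Since $F$ permutes the rims homeomorphically, $F^{-1}(\gamma)$ meets them equally often, and so is also in minimal position. After an isotopy of $F$ we may assume that $F^{-1}(\gamma)=\gamma$. Now $F^n$ permutes the arcs of $\gamma\cap\Delta_k$. It preserves none of them, because it rotates the rim with order $q\ge3$. Considering the dual tree, we see that it preserves one of the complementary regions. We place the centres $x_k$ in such a cycle of regions, and from now on treat them as marked points.

By Lemma~\ref{l:flip} we may assume that the centres lie in the closed disc $S_a$ bounded by $\gamma$ which contains the $a_i$. Let $S_b$ be the other closed disc. Repeating the above argument with the stars, we may assume that
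\[
\gamma\text{ is in minimal position with the stars},\quad F^{-1}(\gamma)=\gamma,\quad F(X_k)=X_{k+1}.
\]
From now on, chords are the arcs into which the stars cut $\gamma$.

The map $F^N$ fixes each crossing of $\gamma$ with the stars, and is an orientation preserving covering of $\gamma$. So a chord is either \emph{periodic}, meaning that $F^N$ maps it homeomorphically onto itself, or is mapped by $F^N$ onto all of $\gamma$. All iterates of a periodic chord are persistent chords. Counting the preimages of a generic point gives the following bound.
\begin{itemize}
\item[(E)] Among arcs of $\gamma$ with disjoint interiors, at most $d^r$ are mapped onto $\gamma$ by $F^r$.
\end{itemize}

\subsection{The equator misses the $a$-arms}

The next result excludes analogues of the secondary maps of \cite{S2}. It is here that we need $p$ to be large.

\begin{prop}\label{p:arms}
The $a$-arms are disjoint from $\gamma$.
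\end{prop}

\begin{proof}
Suppose not. Then every arm meets $\gamma$. For each centre, the initial segments of its $2q$ arms cut $S_a$ into $2q$ \emph{sectors}. For a sector $W$, write $\beta(W)$ for its boundary arc on $\gamma$. Call $W$ \emph{free} if it contains no centre other than its vertex. Distinct free sectors have disjoint interiors, and at most $n(n-1)$ sectors are not free.

\emph{Step 1: a long chain of sectors.} The action of $F$ at the centres arranges the sectors in two cycles of length $N$. If a free sector does not contain $v$, then its predecessor is free and maps homeomorphically onto it. Going backwards from a free sector, we either reach a free sector containing $v$, or find that the whole cycle is free and is permuted by homeomorphisms. In the latter case the cycle contains no tip, since a tip would be carried to $v$. This cannot happen for both cycles, as the sectors at one centre cover $S_a$. Only one free sector can contain $v$. So there are free sectors $W_1,\dots,W_M$ with
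\[
v\in W_1,\qquad M\ge N-n^2,\qquad F\colon W_k\to W_{k+1}\text{ a homeomorphism for }k<M.
\]

\emph{Step 2: for $k\le M-n^2$, every crossing on $\beta(W_k)$ is the image under $F^{k-1}$ of a crossing on $\beta(W_1)$.} Let $\theta$ be a crossing in the interior of $\beta(W_k)$. We first show that its orbit meets $\beta(W_1)$. Let $J$ be the segment of an arm in $W_k$ which starts at $\theta$. If $J$ ends at a tip, then some iterate of $J$ ends at $v$ and so lies in $W_1$.

Otherwise $J$ cuts off a disc from $S_a$ which contains no centre. By minimality this disc contains a tip. Pull it back along the periodic preimages of $J$. The lifts are homeomorphic and free of centres until one of them contains $v$. This must happen, for otherwise the tip would be carried round the cycle to $v$. A disc of this kind which contains $v$ lies in $W_1$.

Hence $\theta=F^j(\theta_1)$, with $\theta_1\in\beta(W_1)$ and $0\le j<N$. If $j\ge M$, then $k+N-j\le M$, and $\theta_1=F^{N-j}(\theta)$ is interior to $\beta(W_{k+N-j})$. This is impossible. So $j<M$, and then $j=k-1$.

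\emph{Step 3: the tips enclosed by chords of $\beta(W_1)$.} By Step 2, $F$ maps the chords of $\beta(W_k)$ onto those of $\beta(W_{k+1})$ for $k<M-n^2$. By Lemma~\ref{l:chords}, the chords of $\beta(W_k)$ are local for $k\le N-3n^2$, and they enclose no critical value for $2\le k\le N-3n^2$.

In particular, all chords of $\beta(W_1)$ are attached to one star. Take this star, shortened at the tips which these chords do not enclose, and add the discs which they cut off. A thin neighbourhood of the result is a disc $E$. It contains the boundary of $W_1$ and no other centre, so $W_1\subset E$. Therefore the star is $X_1$, and $v$ is an enclosed tip.

No enclosed tip is mapped to $v$ or $v'$ by $F^{k-1}$ with $2\le k\le N-3n^2$. So every enclosed tip is $a_{1+t}$ or $b_{1+t}$ with $0\le t\le3n^2$. By \eqref{e:positions}, the positions of such tips on $X_1$ are multiples of $p$ between $-(6n+2)p$ and $0$. They are therefore at least $p$ apart. In particular each chord encloses at most one tip, and its ends lie on arms at most two positions apart.

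\emph{Step 4: there are few chords.} By Lemma~\ref{l:chords}, a periodic chord is local and encloses no tip. So it cuts off a corner between two adjacent arms. Two consecutive chords cannot both be of this kind. If they were, pulling back would give such a chord in every corner, and the innermost ones would close up round a centre.

If a chord of $\beta(W_1)$ is not periodic, then its homeomorphic image in $\beta(W_M)$ is mapped onto $\gamma$ by $F^{N-M+1}$. By (E), $\beta(W_1)$ has at most $2d^{n^2+1}+1$ chords.

Since $p\ge C$, Steps 3 and 4 show that $v$ is the only enclosed tip. So $x_1$ and $v$ are the only marked points in the disc $E$. An arc from $x_1$ to $v$ in $W_1$ is then isotopic to the arm of $v$, and it misses $\gamma$. This contradicts minimality.
\end{proof}

\subsection{Long chords are confined}

Each $b$-arm meets $\gamma$ in the same odd number $w$ of points. We number these \emph{levels} $1,\dots,w$, starting from the centre. Each crossing gives two chord ends, one on each side of the arm. A chord is \emph{short} if it is local and encloses just one tip $a_i$. By minimality, a local chord which encloses no $b$-tip is short, and joins equal levels on the two arms bounding its gap.

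\begin{lem}\label{l:short}
Every local chord is short.
\end{lem}

\begin{proof}
Otherwise let $\chi$ be an innermost local chord which encloses a $b$-tip, and let $J$ be the interval it cuts off. All ends in the interior of $J$ belong to short chords inside $\chi$. Suppose that one of them lies in the initial part of $J$, before the first $b$-tip. Then $J$ meets both arms of that gap. The end at the same level as the initial point of $J$, on the opposite arm, is then in $J$. It would have to be joined to that initial point by a short chord, which is absurd.

So $\chi$ starts at level $w$ on the arm of the first enclosed $b$-tip. Likewise it finishes at level $w$ on the arm of the last one. Together with the level $w$ short chords between these arms, it forms a closed curve. This curve must be $\gamma$, but it meets only one star.
\end{proof}

For $1\le i\le N$, let $\nu_i$ be the number of short chords round $a_i$. They occupy levels $1,\dots,\nu_i$. By Lemma~\ref{l:chords}(a),
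\[
w\ge\nu_1\ge\nu_2\ge\dots\ge\nu_N.
\]
The level $1$ chords cannot close up round $x_1$, and the largest index on $X_1$ is $N-n+1$. Hence
\begin{equation}\label{e:root}
\nu_i=0\quad\text{for }N-n<i\le N.
\end{equation}
These are the gaps at position $2p$, one on each star. Call the gap of $a_i$ \emph{open} if $\nu_i<w$, that is, if it contains ends of long chords. We call such ends \emph{long ends}. The arcs of $\gamma$ between long chords are called \emph{runs}. A run consists of short chords of one level, or is a single crossing. It joins two long ends of that level which are consecutive along $\partial_k$.

\begin{prop}\label{p:confined}
There is $L=L(d,n)$ such that the gap of $a_i$ is open only if $i>N-L$.
\end{prop}

\begin{proof}
Let $M_j$ be the number of indices $i$ with $\nu_i\ge j$. The number of long chords is $\mu=\sum_{j=1}^w(N-M_j)$. We first bound $\mu$ in terms of $w$, and then bound $w$.

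Say that a long end \emph{dies} if its periodic preimage is an end of a short chord. As $\nu_i$ is monotone, at most $2w$ ends die. Call a long chord \emph{stable} if it persists and its lift is long. A persistent long chord which is not stable has a dying end.

The long chords fall into at most $3n-6$ parallel classes in $\Sigma$. Each class spans a rectangle, two of whose sides are intervals on boundary circles. Split the classes at $v$ and $v'$, so that none of these intervals contains a critical value. We obtain at most $3n-4$ \emph{bands}. Lift a band, starting from the periodic preimage of one of its intervals, which we call the near one. If the far interval lifts to a periodic star, then every chord of the band persists.

Suppose instead that it lifts to a non-periodic copy. At each level, all but at most two of the band's ends in the far interval are joined in pairs by runs along that interval. The lift of such a run, together with the lifts of its two chords, is a local chord of $\gamma$. By Lemma~\ref{l:short} it is short, so the two near ends die. Thus at most $2w$ chords of the band have no dying end.

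Altogether, at most $2w+2w(3n-4)\le6nw$ long chords are unstable. By Lemma~\ref{l:chords}(b), every long chord reaches an unstable one after fewer than $n^2$ lifts. Lifting is injective on stable chords, so
\[
\mu\le6n^3w.
\]

Put $K=12n^3$. At least half of the levels $j$ have $N-M_j\le K$, so $\nu_{N-K}\ge w/2$. Each short chord round $a_{N-K}$ is the homeomorphic image under $F^{N-K-1}$ of a short chord round $v$. The latter does not persist, so it is not periodic. Hence $F^{K+1}$ maps each short chord round $a_{N-K}$ onto $\gamma$. By (E), $w\le2d^{K+1}$. Therefore $N-M_w\le\mu\le12n^3d^{K+1}$, and we take this number as $L$.
\end{proof}

The open gaps thus have positions between $2p$ and $2pL$. Since $q\ge Cp$, there are two consequences. No gap with position between $-p$ and $p$ is open. Also,
\begin{equation}\label{e:sides}
\text{the long ends on $X_k$ lie in $\partial^+$ if $1\le k\le m$, and in $\partial^-$ if $m<k\le n$.}
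\end{equation}

\subsection{The equator misses the sides}

Put the sides $C_k$ in minimal position with $\gamma$, keeping their interiors disjoint from the stars. The dragging in (D1) passes no open gap. It can therefore be done outside the short chords, without meeting $\gamma$. It follows that $|\gamma\cap C_k|\le|\gamma\cap C_{k+1}|$ for every $k$. So these numbers have a common value $\kappa$, and the lifted and dragged sides are again in minimal position. After a further isotopy preserving $\gamma$ and the stars, we may assume that $F$ maps each $C_k$ onto $C_{k+1}$, apart from the final segments at $t_m$, which miss $\gamma$.

\begin{prop}\label{p:kappa}
We have $\kappa=0$.
\end{prop}

\begin{proof}
Suppose $\kappa>0$. The arcs of $\gamma$ inside $\cC$ are permuted by $F$. An arc joining non-adjacent sides would cross its image. So there are $\kappa/2$ nested arcs round each corner $t_k$, and they leave a central region $Z$ which meets each side in its middle interval. Let $S$ be the one of $S_a,S_b$ containing $Z$. Put $s_i=a_i$ or $s_i=b_i$ accordingly.

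The set $S\setminus Z$ has $n$ components, one beyond each middle interval. Each is the homeomorphic image of the preceding one, unless it contains the critical value $s_1$. Hence $s_1,\dots,s_n$ lie in the $n$ successive components.

By a \emph{cross-cut} we mean a component of $S\cap(\cC\cup\bigcup X_k)$ which contains no marked point. The cross-cuts are permuted by $F$. Choose a simple path $\tau_n$ in $S$ from $Z$ to $x_n$ if $S=S_a$, or to $b_n$ if $S=S_b$. We require that it cross only the cross-cuts separating its ends, once each, and that it otherwise meet $\cC$ and the stars only at its endpoint. This is possible because the other centres, or the other corners of $\cC$, lie in other components of $S\setminus Z$.

Let $\tau_{n-1},\dots,\tau_0$ be its successive lifts starting in $Z$. For $i\ge1$, the path $\tau_i$ ends at $x_i$ or at $b_i$, respectively. The end of $\tau_0$ can be joined in $S$ to the end of $\tau_n$ without meeting a cross-cut. If $S=S_a$, use copies of $a$-arms through $c$. If $S=S_b$, use the dragging path from $b_0$ to $b_n$. Hence $\tau_0$ crosses every cross-cut that $\tau_n$ does. Since $F^n$ maps $\tau_0$ homeomorphically onto $\tau_n$, no crossing is lost in lifting, and $F^n$ fixes each of these cross-cuts.

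No cross-cut on a $b$-arm is fixed by $F^n$, so the paths cross no arms. Suppose that $\tau_n$ had an arc in $D$ between two crossings with $\cC$. By minimality it would join different sides, and its first $n$ lifts would all have both ends principal. This contradicts (D2) and (D3). So, for a fixed $j$ and each $k$, one of $\tau_1,\dots,\tau_n$ leaves $Z$ through the middle of $C_{k+j}$ and then runs in $D$ to its endpoint on $X_k$. Call this last arc $\eta_k$.

\emph{Case $S=S_a$.} The arc $\eta_k$ reaches $x_k$ through an open gap. For $k\ne1$, it has a lift with both ends principal. By (D2) and \eqref{e:sides},
\[
k\in\{1,\dots,m\}\iff k+j\in\{1,\dots,m\}\qquad(k\ne1).
\]
The number of $k\in\Z/n$ for which such an equivalence fails is even. So it holds for $k=1$ too. Thus $\tau_0$ ends at $x_n$. If $\tau_n$ arrives through the gap of $a_i$, then $\tau_0$ arrives through the gap of $a_{i-n}$. But these gaps lie in different components of $S_a$ cut along the initial segments of the $b$-arms at $x_n$, and both paths start in $Z$. This is a contradiction.

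\emph{Case $S=S_b$.} The arc $\eta_k$ ends at $t_k$. For $k\ne m+1$, it has a lift with both ends principal. Taking $2\le k\le m$ in (D2) gives $\{2,\dots,m\}+j\subset\{1,\dots,m\}$. As $2\le m\le n-2$, we get $j\in\{-1,0\}$.

Now take $k=1$. The point $t_1$ appears twice on the boundary of $D$: in $\partial^-$ next to $C_n$, and in $\partial^+$ next to $C_1$. By (D2), $\eta_1$ ends at the appearance next to the side on which it starts. It therefore cuts off from $D$ a disc bounded by $\eta_1$ and half of that side. The $\kappa/2$ crossings on this half must be joined to one another in the disc. This produces a bigon, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{m:no}}

By Proposition~\ref{p:rational} and Theorem~\ref{t:equator}, it suffices to contradict the existence of $\gamma$. By Proposition~\ref{p:kappa}, all chords lie in $D$. In particular, a chord with both ends on one star is local. We write $(k,l)$ for a long chord from $X_k$ to $X_l$, where $1\le k,l\le n$.

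Since $\gamma=F^{-1}(\gamma)$, a long chord starting on $X_k$ with $k<n$ can be traced as follows. It begins as a lift of a long chord starting on $X_{k+1}$. Whenever it reaches a non-periodic copy of a star, it follows a lifted run and continues with a lift of the next long chord. It stops on reaching a periodic star.

For $l\ne1$, each copy of $X_l$ borders a single lift of $D$, so a lifted run on it returns to the same lift of $D$. A lifted run on a copy of $X_1$ may pass round $c$ to another copy. However, the only copy of $X_1$ whose long ends lie on $U$ is the periodic copy $X_n$. Thus a chord which starts in $V$ never enters $U$. By (D2) and \eqref{e:sides}, the stars $X_1,\dots,X_{m-1}$ border only $U$, while long chords from $X_m,\dots,X_{n-1}$ start in $V$. We conclude:
\begin{equation}\label{e:lower}
\text{if $(k,l)$ is a long chord and $m\le k\le n-1$, then $m\le l\le n$.}
\end{equation}

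A chord $(k,l)$ with $m+1\le k<l\le n$ persists, by (D2), and lifts to a chord $(k-1,l-1)$. If $l\ge k+2$, these two chords cross in $D$. Since $m+1\le n-1$, this and \eqref{e:lower} show that every long chord from $X_{m+1}$ goes to $X_m$ or to $X_{m+2}$.

Now trace the lift to $V$ of a long chord from $X_{m+1}$. It starts on $X_m$. There are two possibilities.
\begin{enumerate}
\item The chord goes to $X_{m+2}$. Then the lift ends on $X_{m+1}$.
\item The chord goes to $X_m$. Then the lift reaches a copy of $X_m$, which is non-periodic by \eqref{e:sides}. Since $m\ne1$, the lifted run returns to $V$. We continue with the lift of some chord $(m,l)$, where $m+1\le l\le n$ by \eqref{e:lower}, and we end on $X_{l-1}$.
\end{enumerate}
So a chord $(m,l)$ with $l\ge m+2$ can exist only if $l<n$ and there is a chord $(m,l+1)$. Taking $l$ maximal, we see that every long chord from $X_m$ goes to $X_{m+1}$. Consequently, case (2) always produces a chord from $X_m$ to itself, which is local.

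By \eqref{e:root} there is at least one long chord from $X_m$, and it goes to $X_{m+1}$. Along $\partial_{m+1}$, the ends of chords going to $X_m$ precede the ends of chords going to $X_{m+2}$, because these chords do not cross in $D$. So the first long end on $\partial_{m+1}$ belongs to a chord going to $X_m$. This end lies in the gap at position $2p$. By case (2), its periodic preimage is an end of a local chord, which is short by Lemma~\ref{l:short}. But this preimage lies in the gap at position $2p$ on $X_m$, and by \eqref{e:root} that gap has no short chords. This contradiction completes the proof. \qed

\section{Open questions}

Theorem~\ref{m:no} covers every relative position of the two critical clusters in which they are distinct and not consecutive. For periods two and three the critical clusters are always consecutive, and then Theorem~\ref{m:yes} applies. Is a map with a cluster cycle of period $n\ge4$ always a mating when its critical points lie in consecutive clusters? The proofs above do not decide this.

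Our constant $C(d,n)$ is very large. Some restriction of this kind is needed in our method, since Proposition~\ref{p:arms} rules out secondary maps, and these do occur for special critical displacements in period two \cite{S2}. It would be interesting to know the smallest critical period for which a map with a cluster cycle can fail to be a mating.

\end{document}
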